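\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\p{\partial}
\def\RR{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness for an inverse free boundary problem]
{A short proof of uniqueness for an inverse free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^arstea, Lassas, Lu, Oksanen and Zhao proved that boundary measurements
determine a strictly superharmonic obstacle in the elliptic obstacle problem,
and both the obstacle and a time-independent coefficient in the parabolic one.
We give short proofs of these two theorems. The elliptic proof uses only the
maximum principle, the $C^1$ regularity of solutions and the analyticity of
harmonic functions. It needs no linearization, no capacity theory and no
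information about the free boundary, and the superharmonicity need not be
strict. The parabolic problem is reduced to stationary problems by one barrier.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The obstacle problem describes a membrane that is clamped along its edge and
pushed up from below by a rigid body. It is the basic example of a variational
inequality \cite{LS,Friedman}. The region where the membrane rests on the body
is one of the unknowns, and its boundary can be singular. It was recently shown
in \cite{CLLOZ} that the shape of the body can nevertheless be recovered from
measurements at the edge. The purpose of this paper is to give an elementary
proof of that result and of its parabolic counterpart.

\subsection{Elliptic obstacle problem}
Throughout, $\Omega\subset\RR^n$ is a bounded open set with smooth boundary and
outer unit normal $\nu$. Let $\varphi\in C^{2,1}(\overline\Omega)$, and let
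$f\in C^{2,1}(\p\Omega)$ satisfy $f\ge\varphi$ on $\p\Omega$. The problem
\begin{equation}\label{eq:ell}
  \min\{-\Delta u,\ u-\varphi\}=0\quad\text{a.e.\ in }\Omega,
  \qquad u|_{\p\Omega}=f,
\end{equation}
has a unique solution $u=u_\varphi^f$ that lies in $W^{2,p}(\Omega)$ for all
$p<\infty$, see \cite[Chapter 1, Section 3]{Friedman}. The measurements are
modeled by the Dirichlet-to-Neumann map
\[
  \Theta_\varphi(f)=\p_\nu u_\varphi^f|_{\p\Omega},
\]
and the inverse problem is to find $\varphi$ from $\Theta_\varphi$. The
following theorem was proved in \cite{CLLOZ} under the stronger assumption
$\Delta\varphi_j<0$.

\begin{theorem}\label{thm:elliptic}
Let $\varphi_1,\varphi_2\in C^{2,1}(\overline\Omega)$ agree on $\p\Omega$ and
satisfy $\Delta\varphi_j\le0$ in $\Omega$ for $j=1,2$. If
$\Theta_{\varphi_1}(f)=\Theta_{\varphi_2}(f)$ for all
$f\in C^\infty(\p\Omega)$ with $f>\varphi_1|_{\p\Omega}$, then
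$\varphi_1=\varphi_2$.
\end{theorem}

The difficulty is that unique continuation identifies the two solutions only
as long as neither touches its obstacle. We must rule out that the second
solution touches its obstacle at a place where the first is still free. To do
so, we walk from the boundary into the non-contact set of the first solution,
and we \emph{raise the boundary data as we walk}. Suppose that we meet the
contact set of the second solution, for the first time at time $t$. At the
point where we stood at an earlier time $s$, the two solutions agree at both
times $s$ and $t$. The first has risen there by at least a fixed multiple of
$t-s$, and hence so has the second. Thus the second solution leaves its
obstacle at a positive angle, which is impossible for a $C^1$ function.

\subsection{Parabolic obstacle problem}
Let $c\in C^\infty(\overline\Omega)$ be positive, and let $M_0$ be a constant
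with $\varphi<M_0$ on $\overline\Omega$. We call
$F\in C^\infty([0,\infty)\times\p\Omega)$ \emph{admissible} if
$F(0,\cdot)=M_0$ and $F(t,\cdot)>\varphi|_{\p\Omega}$ for all $t\ge0$. For such
$F$ there is a unique solution of
\begin{equation}\label{eq:par}
  \min\{(\p_t-c\Delta)u,\ u-\varphi\}=0\quad\text{a.e.}
\end{equation}
in $(0,\infty)\times\Omega$ with initial value $M_0$ and lateral boundary value
$F$ that lies in $W^{1,2}_p((0,T)\times\Omega)$ for all $T,p<\infty$, see
\cite[Chapter 1, Theorem 8.2]{Friedman}. Here $W^{1,2}_p$ means that
$u,\nabla u,\nabla^2u,\p_tu\in L^p$. We put
\[
  \Lambda_{c,\varphi}(F)=\p_\nu u|_{[0,\infty)\times\p\Omega}.
\]
The second theorem of \cite{CLLOZ}, again with the sign condition relaxed,
reads as follows.

\begin{theorem}\label{thm:parabolic}
Let $\varphi_1,\varphi_2\in C^{2,1}(\overline\Omega)$ agree on $\p\Omega$. For
$j=1,2$, assume that $\Delta\varphi_j\le0$ and $\varphi_j<M_0$, and let
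$c_j\in C^\infty(\overline\Omega)$ be positive. If
$\Lambda_{c_1,\varphi_1}(F)=\Lambda_{c_2,\varphi_2}(F)$ for all admissible $F$,
then $c_1=c_2$ and $\varphi_1=\varphi_2$.
\end{theorem}

Both conclusions come from one observation: the boundary flux forgets the
initial state as $t\to\infty$. Eventually constant data then give
$\Theta_\varphi$, and exponentially growing data give the Dirichlet-to-Neumann
maps of the operators $-\Delta+\lambda/c$ with $\lambda>0$.

\subsection{Literature review}
The closest work is \cite{CLLOZ}, which contains the only earlier proof of
these theorems that we know of. There the map $\Theta_\varphi$ is linearized
from one side, which leads to a Dirichlet problem on the rough non-contact set.
That set is identified up to capacity zero by means of fine properties of
Sobolev functions, density and perimeter estimates for the free boundary, and
dimension theory. The linearized solutions are then integrated along a ray of
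boundary data. We use none of the results of \cite{CLLOZ}, but we keep several
of its ideas: the ray of data, the observation that every component of the
non-contact set reaches $\p\Omega$, and the passage from the parabolic to the
elliptic problem through large times. Our contribution is
Proposition~\ref{prop:walk}, which makes the linearization and the geometric
analysis unnecessary.

Continuing the difference of two solutions up to the first obstacle is a method
that goes back to Schiffer, see \cite{LP}. It was applied to Signorini
obstacles in \cite{DLLOZ}, and further inverse problems for variational
inequalities are treated in \cite{Zhao,UZ}. Lewy \cite{Lewy} recovered an
obstacle from a given family of contact sets.

Monotone families of solutions are a standard tool in the generic regularity
theory of free boundaries, see Monneau \cite{Monneau} and Figalli, Ros-Oton and
Serra \cite{FRS}. The Sard-type arguments of \cite{FRS} play linear growth in
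the parameter against high-order expansions at contact points.
Proposition~\ref{prop:walk} is an elementary relative of that idea. The
comparison principle and the convexity in the boundary data used in
Section~\ref{sec:family} are classical.

In \cite{CLLOZ} the coefficient $c$ is obtained from a theorem of Canuto and
Kavian \cite{CK}. For $n\ge2$ we recover it directly with Calder\'on's harmonic
exponentials \cite{Calderon}. For $n=1$ we quote Krein's uniqueness theorem for
strings \cite{KK,KW}. This is the only result on inverse problems that we use
without proof, and it plays no role in the recovery of the obstacle.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:family} collects consequences of the maximum principle.
Theorem~\ref{thm:elliptic} is proved in Section~\ref{sec:elliptic} and
Theorem~\ref{thm:parabolic} in Section~\ref{sec:parabolic}.

\section{A Monotone Family for the Elliptic Obstacle}\label{sec:family}

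\subsection{Preliminaries}
No sign condition on $\Delta\varphi$ is imposed in this section. By
\eqref{eq:ell} and Sobolev embedding, $u_\varphi^f$ belongs to
$C^1(\overline\Omega)$, lies above $\varphi$, is superharmonic in $\Omega$, and
is harmonic in the open set where $u_\varphi^f>\varphi$. Nothing else about the
elliptic problem is needed for Theorem~\ref{thm:elliptic}.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $v\in C(\overline\Omega)$ be superharmonic in $\Omega$, with $v\ge\varphi$
in $\Omega$ and $v\ge f$ on $\p\Omega$. Then $u_\varphi^f\le v$.
\end{lemma}

\begin{proof}
In the open set $S=\{x\in\Omega:u_\varphi^f(x)>v(x)\}$ we have
$u_\varphi^f>\varphi$, so $u_\varphi^f-v$ is subharmonic there. It is
nonpositive on $\p S$. By the maximum principle, $S$ is empty.
\end{proof}

\subsection{Raising the boundary data}
Fix $f,g\in C^{2,1}(\p\Omega)$ with $f\ge\varphi$ and $g>0$ on $\p\Omega$. For
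$t\ge0$, put
\begin{equation}\label{eq:family}
  u^t=u_\varphi^{f+tg},\qquad w^t=u^t-u^0,\qquad
  H^t=\{x\in\Omega:w^t(x)>0\}.
\end{equation}
If $\varphi$ is superharmonic and $f=\varphi|_{\p\Omega}$, then $u^0=\varphi$
by Lemma~\ref{lem:comparison}, and $H^t$ is the usual non-contact set. This is
the case to keep in mind.

\begin{lemma}\label{lem:family}
The family \eqref{eq:family} has the following properties.
\begin{enumerate}
\item[(i)] $0\le u^t-u^s\le(t-s)\max g$ for $0\le s\le t$. In particular,
$w^t\ge0$, the function $(t,x)\mapsto w^t(x)$ is continuous, and
$H^s\subset H^t$.
\item[(ii)] $u^t-u^s\ge\dfrac{t-s}{s}\,w^s$ for $0<s\le t$.
\item[(iii)] For $t>0$, the function $u^t$ is harmonic in $H^t$, and the
closure of every connected component of $H^t$ meets $\p\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:comparison} to $u^s$ with $v=u^t$, and to $u^t$ with
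$v=u^s+(t-s)\max g$.

(ii) The function $v=\frac st\,u^t+(1-\frac st)\,u^0$ is superharmonic, lies
above $\varphi$ and has boundary value $f+sg$. Hence $u^s\le v$, that is,
$w^t\ge\frac ts\,w^s$. Now subtract $w^s$ from both sides.

(iii) In $H^t$ we have $u^t>u^0\ge\varphi$, so $u^t$ is harmonic and $w^t$ is
subharmonic there. If a component $V$ of $H^t$ had
$\overline V\subset\Omega$, then $w^t$ would vanish on $\p V$, and the maximum
principle would contradict $w^t>0$ in $V$.
\end{proof}

\section{Inverse Elliptic Obstacle Problem}\label{sec:elliptic}

We deduce Theorem~\ref{thm:elliptic} from the following statement, in which
the obstacles need not be superharmonic and only one ray of data is used.

\begin{theorem}\label{thm:ray}
Let $\varphi_1,\varphi_2\in C^{2,1}(\overline\Omega)$, and let
$f,g\in C^{2,1}(\p\Omega)$ satisfy $f\ge\max\{\varphi_1,\varphi_2\}$ and $g>0$
on $\p\Omega$. If
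\[
  \Theta_{\varphi_1}(f+tg)=\Theta_{\varphi_2}(f+tg)\qquad\text{for all }t>0,
\]
then $u_{\varphi_1}^f=u_{\varphi_2}^f$ in $\Omega$.
\end{theorem}

We write $u_j^t$, $w_j^t$, $H_j^t$ for the objects \eqref{eq:family} associated
with $\varphi_j$.

\subsection{Comparing the non-contact sets}

\begin{proposition}\label{prop:walk}
Under the assumptions of Theorem~\ref{thm:ray}, let $0<a<b$ and $x\in H_1^a$.
Then $x\in H_2^b$ and $u_1^b(x)=u_2^b(x)$.
\end{proposition}

\begin{proof}
Since $w_j^a=ag>0$ on $\p\Omega$, the set $H_1^a\cap H_2^a$ contains a collar
$U=\{y\in\Omega:\dist(y,\p\Omega)<\delta\}$. For $r\ge a$, the function
$u_1^r-u_2^r\in C^1(\overline\Omega)$ is harmonic in $U$ and has zero Cauchy
data on $\p\Omega$. By Green's formula its extension by zero is harmonic across
$\p\Omega$, so by analyticity it vanishes in $U$.

By Lemma~\ref{lem:family}(iii), the component of $H_1^a$ containing $x$ meets
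$U$. Choose a Lipschitz path
\[
  \gamma:[a,b]\to H_1^a,\qquad \gamma(a)\in U,\qquad \gamma(b)=x,
\]
and let $m>0$ be the minimum of $w_1^a$ on $\gamma([a,b])$. For every
$s\in[a,b]$ we have the implication
\begin{equation}\label{eq:uc}
\begin{split}
  &\gamma(\sigma)\in H_2^\sigma\ \text{ for all }\sigma\in[a,s]\\
  &\qquad\Longrightarrow\quad
  u_1^r(\gamma(s))=u_2^r(\gamma(s))\ \text{ for all }r\ge s.
\end{split}
\end{equation}
Indeed, the sets $H_j^r$ increase with $r$, so $\gamma([a,s])$ lies in a single
component of $H_1^r\cap H_2^r$. In that component $u_1^r-u_2^r$ is harmonic,
and it vanishes near $\gamma(a)$.

It therefore suffices to show that $\gamma(t)\in H_2^t$ for all $t\in[a,b]$,
since we can then take $s=r=b$ in \eqref{eq:uc}. Suppose this fails. The
function $t\mapsto w_2^t(\gamma(t))$ is continuous and positive at $a$, so it
has a first zero $t\in(a,b]$. Let $a\le s<t$. Then \eqref{eq:uc} applies with
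$r=s$ and with $r=t$. Using also Lemma~\ref{lem:family}(i) and (ii), we find
that at the point $\gamma(s)$
\begin{equation}\label{eq:key}
  w_2^t\ \ge\ u_2^t-u_2^s\ =\ u_1^t-u_1^s
  \ \ge\ \frac{t-s}{s}\,w_1^s\ \ge\ \frac mb\,(t-s).
\end{equation}
On the other hand, $w_2^t$ is a nonnegative $C^1$ function that vanishes at the
interior point $\gamma(t)$, so its gradient vanishes there too. As $\gamma$ is
Lipschitz, $w_2^t(\gamma(s))=o(t-s)$ when $s\uparrow t$. This contradicts
\eqref{eq:key}.
\end{proof}

\subsection{Determining the obstacle}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Fix $x\in\Omega$, and set
\[
  d(t)=u_1^t(x)-u_2^t(x),\qquad
  T=\inf\{t>0:x\in H_1^t\cup H_2^t\}.
\]
The number $T$ is finite, because superharmonicity gives
$u_j^t\ge\min_{\p\Omega}(f+tg)$, which tends to infinity with $t$. For $t>T$ we
have $d(t)=0$ by Proposition~\ref{prop:walk}, with the indices exchanged if
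necessary. For $0\le t<T$ we have $w_1^t(x)=w_2^t(x)=0$, so $d(t)=d(0)$. Since
$d$ is continuous on $[0,\infty)$, it follows that $d(0)=d(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Given $\varepsilon>0$, choose $f\in C^\infty(\p\Omega)$ with
$\varphi_1<f<\varphi_1+\varepsilon$ on $\p\Omega$. Theorem~\ref{thm:ray} with
$g=1$ gives $u_{\varphi_1}^f=u_{\varphi_2}^f$. As $\varphi_j+\varepsilon$ is
superharmonic, Lemma~\ref{lem:comparison} gives
$\varphi_j\le u_{\varphi_j}^f\le\varphi_j+\varepsilon$ for $j=1,2$. Hence
$|\varphi_1-\varphi_2|\le\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{remark}
For superharmonic obstacles with a common boundary value, the choice
$f=\varphi_1|_{\p\Omega}$ in Theorem~\ref{thm:ray} gives $\varphi_1=\varphi_2$
directly. Thus we also obtain the sharper form of the result noted in
\cite{CLLOZ}: for any one smooth $g>0$, the data on the ray
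$\{\varphi|_{\p\Omega}+tg:t>0\}$ determine the obstacle.
\end{remark}

\section{Inverse Parabolic Obstacle Problem}\label{sec:parabolic}

\subsection{The flux at large times}
By a \emph{solution for $t\ge t_0$} we mean a function that lies in
$W^{1,2}_p((t_0,T)\times\Omega)$ for all $T,p<\infty$ and satisfies
\eqref{eq:par} in $(t_0,\infty)\times\Omega$. Such a function and its spatial
gradient are continuous on $[t_0,\infty)\times\overline\Omega$, by the
parabolic Sobolev embedding \cite[Chapter II, Lemma 3.3]{LSU}.

\begin{lemma}\label{lem:flux}
Let $u$ and $v$ be solutions for $t\ge t_0$, with the same $c$ and $\varphi$,
that agree on $[t_0,\infty)\times\p\Omega$. Then $\p_\nu(u-v)(t,\cdot)\to0$
uniformly on $\p\Omega$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $q$ solve $-\Delta q=1$ in $\Omega$ with $q|_{\p\Omega}=0$. By Hopf's
lemma, $q$ is bounded below by a positive multiple of $\dist(\cdot,\p\Omega)$.
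Since $(u-v)(t_0,\cdot)\in C^1(\overline\Omega)$ vanishes on $\p\Omega$, there
is $A>0$ with $|u-v|\le Aq$ at time $t_0$. Choose $\kappa>0$ with
$\kappa q\le c$, and put $\beta=Ae^{-\kappa(t-t_0)}q$. Then
\[
  (\p_t-c\Delta)\beta=Ae^{-\kappa(t-t_0)}(c-\kappa q)\ge0.
\]
The function $\zeta=(u-v-\beta)^+$ vanishes at time $t_0$ and on the lateral
boundary. Where $\zeta>0$ we have $u>v\ge\varphi$, so that
$(\p_t-c\Delta)u=0$, and hence $(\p_t-c\Delta)(u-v-\beta)\le0$, almost
everywhere in this set. Multiplying by $\zeta/c$ and integrating by parts, we
get for every $T>t_0$
\[
  \int_\Omega\frac{\zeta(T,x)^2}{2c(x)}\,dx
  +\int_{t_0}^T\!\int_\Omega|\nabla\zeta|^2\,dx\,dt\le0.
\]
Thus $u-v\le\beta$, and by symmetry $|u-v|\le\beta$. Both sides vanish on
$\p\Omega$, so $|\p_\nu(u-v)|\le Ae^{-\kappa(t-t_0)}|\p_\nu q|$ there.
\end{proof}

\subsection{Determining the coefficient}

\begin{lemma}\label{lem:coefficient}
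Under the assumptions of Theorem~\ref{thm:parabolic}, we have $c_1=c_2$.
\end{lemma}

\begin{proof}
Write $\rho_j=1/c_j$. For $h\in C^\infty(\p\Omega)$ and $\lambda>0$, let
$y_j^\lambda$ solve
\[
  \Delta y_j^\lambda=\lambda\rho_jy_j^\lambda\quad\text{in }\Omega,
  \qquad y_j^\lambda|_{\p\Omega}=h,
\]
and let $y$ be the harmonic extension of $h$. We claim that
\begin{equation}\label{eq:lambda}
  \p_\nu y_1^\lambda=\p_\nu y_2^\lambda\qquad\text{on }\p\Omega.
\end{equation}
By linearity we may assume $h>0$. Then $F=M_0+(e^{\lambda t}-1)h$ is
admissible. The function $v_j=M_0-y+e^{\lambda t}y_j^\lambda$ has lateral
boundary value $F$ and satisfies $(\p_t-c_j\Delta)v_j=0$. By the strong maximum
principle $y_j^\lambda>0$ on $\overline\Omega$, so $v_j>\varphi_j$ from some
time $t_0$ on. Thus $v_j$ is a solution for $t\ge t_0$, and
Lemma~\ref{lem:flux} gives $\Lambda_{c_j,\varphi_j}(F)-\p_\nu v_j\to0$ as
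$t\to\infty$. Subtracting these two relations, we get
$e^{\lambda t}\p_\nu(y_1^\lambda-y_2^\lambda)\to0$, which proves
\eqref{eq:lambda}. By linearity, \eqref{eq:lambda} also holds for
complex-valued $h$.

Suppose that $n\ge2$. By \eqref{eq:lambda} and Green's formula, every harmonic
$k\in C^\infty(\overline\Omega)$ satisfies
\[
  0=\frac1\lambda\int_\Omega k\,\Delta(y_1^\lambda-y_2^\lambda)\,dx
   =\int_\Omega k\,(\rho_1y_1^\lambda-\rho_2y_2^\lambda)\,dx.
\]
The function $y_j^\lambda-y\in H_0^1(\Omega)$ solves
$(-\Delta+\lambda\rho_j)(y_j^\lambda-y)=-\lambda\rho_jy$, so its $H^1$ norm is
$O(\lambda)$. Letting $\lambda\to0$, we obtain
\[
  \int_\Omega(\rho_1-\rho_2)\,k\,y\,dx=0
  \qquad\text{for all harmonic }k,y\in C^\infty(\overline\Omega).
\]
Following \cite{Calderon}, take $y=e^{(i\xi+\eta)\cdot x}$ and
$k=e^{(i\xi-\eta)\cdot x}$, where $\xi\in\RR^n$ is arbitrary and $\eta\in\RR^n$
satisfies $\eta\cdot\xi=0$ and $|\eta|=|\xi|$. This shows that
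$\rho_1-\rho_2$, extended by zero, has vanishing Fourier transform.

If $n=1$, we treat each component of $\Omega$ separately and translate it to
an interval $(0,L)$. Krein's uniqueness theorem \cite{KK,KW} says that a string
is determined by its Titchmarsh--Weyl function. In the case we need, it is the
following statement: if $\rho\in C([0,L])$ is positive and $z_\lambda$ solves
$z_\lambda''=\lambda\rho z_\lambda$ with $z_\lambda(0)=1$ and $z_\lambda(L)=0$,
then the function $\lambda\mapsto-1/z_\lambda'(0)$ on $(0,\infty)$ determines
$\rho$. By \eqref{eq:lambda}, this function is the same for $\rho_1$ and
$\rho_2$.
\end{proof}

\subsection{Reduction to the inverse elliptic obstacle problem}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
By Lemma~\ref{lem:coefficient}, it remains to show that $\varphi_1=\varphi_2$.
Let $f\in C^\infty(\p\Omega)$ satisfy $f>\varphi_1|_{\p\Omega}$. Take a smooth
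function $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi(t)=1$ for
$t\ge1$. Then $F=(1-\chi)M_0+\chi f$ is admissible. The time-independent
function $u_{\varphi_j}^f$ is a solution of \eqref{eq:par} for $t\ge1$, with
coefficient $c_j$, obstacle $\varphi_j$ and lateral boundary value $F$.
Lemma~\ref{lem:flux} gives
\[
  \Theta_{\varphi_j}(f)=\lim_{t\to\infty}\Lambda_{c_j,\varphi_j}(F)(t,\cdot),
  \qquad j=1,2.
\]
Hence $\Theta_{\varphi_1}(f)=\Theta_{\varphi_2}(f)$ for all such $f$, and
Theorem~\ref{thm:elliptic} completes the proof.
\end{proof}

\end{document}
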